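\documentclass{PoS}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\la{\lambda}
\def\La{\Lambda}
\def\veps{\varepsilon}
\def\dd{\mathrm{d}}
\def\bk{\mathbf{k}}
\def\ns{\slashed{n}}
\def\nbs{\slashed{\bar n}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\Eqref#1{Eq.~(\ref{#1})}

\title{The Complete Pseudoscalar-Meson Contribution \\ to $g-2$ from Schwinger's Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{The Complete Pseudoscalar-Meson Contribution from Schwinger's Sum Rule}

\abstract{We sum all photoabsorption channels through which a pseudoscalar meson enters the light-by-light part of Schwinger's sum rule at $\mathcal{O}(\al^3)$, and prove that the total is exactly the pseudoscalar-pole contribution to $g-2$. The proof covers a class of transition form factors with the falloff of QCD, including the dispersive pion form factor. Its main step is a high-energy bound on the two-loop forward Compton amplitude. We also find that vector-meson production has to be counted among the channels, and that the earlier estimate of the single-meson channel should have a negative sign.}

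\begin{document}

\section{Introduction}

\noindent After the final Fermilab result \cite{Exp}, the measured anomalous magnetic moment of the muon is about four times more precise than its Standard Model value \cite{WP}:
\begin{subequations}
\begin{align}
a_\mu^\text{exp.}&=[11\,659\,207.15\pm1.45]\times10^{-10},\\
a_\mu^\text{th.}&=[11\,659\,203.3\pm6.2]\times10^{-10}.
\end{align}
\end{subequations}
Nearly all of the theory error comes from hadronic vacuum polarization (HVP) and hadronic light-by-light scattering (HLbL). The largest part of HLbL is due to the poles of $P=\pi^0,\eta,\eta'$. They give a two-loop integral over transition form factors, which was worked out by Knecht and Nyffeler \cite{KN} and derived from the dispersive HLbL tensor in Ref.~\cite{CHPS}. Recent evaluations range from $8.5\times10^{-10}$ \cite{Ye} to $9.1\times10^{-10}$ \cite{WP}.

Hagelstein and Pascalutsa proposed to obtain HVP and HLbL from a single observable, by means of Schwinger's sum rule \cite{HP18}. For the channels $\ga\mu\to\mu P$ they estimated \cite{HP19}:
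\begin{equation}
a_\mu^{\mu P}=26.1^{\,+4.6}_{\,-4.7}\times10^{-10}.\label{HPvalue}
\end{equation}
They left open whether the other channels lead back to the pole contribution, to the larger value of Melnikov and Vainshtein \cite{MV}, or to neither. Biloshytskyi estimated one of the electromagnetic channels and examined the sum rule in one-loop models \cite{Bil}. A different dispersion relation, in the momentum transfer of the Pauli form factor, is known to reproduce the pole contribution for vector-meson dominance (VMD) \cite{PV}. To our knowledge, Schwinger's sum rule has not been established for any light-by-light contribution. Here we establish it for the pseudoscalar mesons, and so answer the question of Ref.~\cite{HP19}.

\section{The Schwinger Sum Rule}

For a lepton of mass $m$ the relation in question is \cite{Schwinger}:
\begin{equation}
a_\mu=\frac{m^2}{\pi^2\al}\int_{\nu_0}^\infty\dd\nu\left[\frac{\si_{LT}(\nu,Q^2)}{Q}\right]_{Q^2=0},\label{SR}
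\end{equation}
with $\si_{LT}$ the longitudinal-transverse cross section for absorbing a photon of energy $\nu$ and virtuality $Q^2$. It has been verified in one-loop QED \cite{Tsai} and for HVP \cite{HP18}.

Let $p$ and $q$ be the muon and photon momenta, with $q^2=0$, and define:
\begin{equation}
w=2p\cdot q=2m\nu,\qquad n=q/w,\qquad \bar n=p-m^2n,\qquad \zeta=\bar n-m^2n.
\end{equation}
Then $n^2=\bar n^2=\zeta\cdot p=0$ and $2n\cdot\bar n=1$. Up to a gauge term, the longitudinal polarization vector divided by $Q$ is $2\zeta/w$. In the muon rest frame we put the transverse polarization $\veps_T$, the muon spin and $\mathbf q$ along the axes 1, 2 and 3. The relevant forward Compton amplitude and its optical theorem are:
\begin{equation}
S(w)=\frac{2}{iw}\,\cM(\veps_\text{out}=\veps_T,\;\veps_\text{in}=\zeta),\qquad
\mathrm{Im}\,S=w\left[\frac{\si_{LT}}{Q}\right]_{Q^2=0}.\label{Sdef}
\end{equation}
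By crossing and time reversal, $S$ is even in $w$ and real below threshold.

Suppose that $S$ is analytic away from the real half-lines $|w|\geq w_0>0$, and bounded by powers of $|w|$ and $1/|\mathrm{Im}\,w|$. Take the smooth cutoff $\chi(v)=\prod_{j=1}^J(1+v^2/j^2)^{-1}$, with $J$ large enough. Cauchy's theorem for $S(w)\chi(w/\omega)/w$ gives:
\begin{equation}
\frac{m^2}{\pi^2\al}\int_{\nu_0}^\infty\dd\nu\,\chi\Big(\frac{2m\nu}{\omega}\Big)\left[\frac{\si_{LT}}{Q}\right]_{Q^2=0}
=\frac{m}{e^2}\Big[S(0)-\sum_{j=1}^Jc_j\,S(ij\omega)\Big],\label{Cauchy}
\end{equation}
where $e^2=4\pi\al$ and the $c_j$ are pure numbers. We understand sum-rule integrals as the limit $\omega\to\infty$ of the left-hand side. Since $\chi$ decreases monotonically from one, this limit is the ordinary integral whenever the latter converges.

The sum rule thus needs a low-energy theorem, $S(0)=e^2a_\mu/m$, and the high-energy condition $S(i\omega)\to0$. The second cannot be taken for granted. A constant at infinity corresponds to a $\delta(x)$ term in the structure function $g_2$ \cite{Jaffe}, and such terms occur in Yukawa theory already at one loop \cite{Zero}.

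\section{The Light-by-Light Channels}

The graphs to be summed have the following structure. One external photon meets the meson $P$, of mass $M$, and an internal photon 3 at a vertex $H$. The meson couples to two more photons, 1 and 2, at a vertex $W$. Photons 1, 2, 3 end on the muon line, and so does the other external photon, at a vertex $E$. All orderings of these four muon vertices are included. The meson vertices are $e^2F(k^2,k'^2)\,\epsilon^{\mu\nu\al\be}k_\al k'_\be$, up to a phase. Removing $E$ leaves the vertex graphs that define $a_\mu^{P\text{-pole}}$ \cite{KN,CHPS}.

These graphs form the interference of absorption by the hadronic current with absorption by the muon current. The terms with both external photons on the muon (HVP), or both on the hadrons (the squared Primakoff mechanism), are separate and are not considered here. We write $S=S^L+S^T$ and $\si_{LT}=\si^L_{LT}+\si^T_{LT}$, according to the polarization of the external photon at $H$. Each part is gauge invariant and obeys \Eqref{Cauchy} by itself.

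We make two assumptions about the form factor. With $h_s(k^2)=s/(s-k^2)$, they are:
\begin{subequations}\label{FF}
\begin{gather}
F(k_1^2,k_2^2)=\sum_{i,j=1}^2\int\dd c_{ij}(s_1,s_2)\,h_{s_1}^i(k_1^2)\,h_{s_2}^j(k_2^2),\qquad \int|\dd c_{ij}|\,(s_1+s_2)^{3/4}<\infty,\label{FFa}\\
|F(k_1^2,k_2^2)|\leq\frac{\text{const}}{s_0+|k_1^2|+|k_2^2|}\qquad\text{for}\quad\mathrm{Re}\,k_{1,2}^2\leq s_0/2,\label{FFb}
\end{gather}
\end{subequations}
where the real measures $c_{ij}$ are supported at $s_{1,2}\geq s_0>0$. The first is a double spectral representation, and the second is the falloff of perturbative QCD \cite{LB}.

Both hold for VMD, and for the dispersive pion form factor of Ref.~\cite{Hof}. The latter consists of a double spectral integral over a compact range, a VMD-like pole, and the term
\begin{equation}
2f_\pi\int_{s_m}^\infty\frac{\dd s\;k_1^2k_2^2}{(s-k_1^2)^2(s-k_2^2)^2}=2f_\pi\int_{s_m}^\infty\frac{\dd s}{s^2}\,(h_s-h_s^2)(k_1^2)\,(h_s-h_s^2)(k_2^2).
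\end{equation}
This term obeys \Eqref{FFb} because $|s-k^2|\geq(s+|k^2|)/3$ and $\int_0^\infty\dd s\,|k^2|/(s+|k^2|)^2=1$.

As an infrared regulator we give the internal photons a mass $\la$, with $0<\la^2\leq s_0/2$. It is removed after the integration over $\nu$.

By the cutting rules \cite{Cut}, $\si_{LT}$ is a sum over the final states
\begin{equation}
\mu P,\qquad \mu X,\qquad \mu PX,\qquad \mu XX',\label{channels}
\end{equation}
where $X$ and $X'$ are photons or the vector states ($\rho,\omega,\ldots$) contained in $F$. Keeping only photons gives the four channels of Ref.~\cite{HP19}. The vector states are of the same order in $\al$, and Sec.~\ref{twobody} shows that they cannot be dropped. The $\mu P$ cut includes the off-shell effects and the box graph omitted in \Eqref{HPvalue}.

Our main result is that, for every form factor obeying Eqs.~(\ref{FF}), the sum over the channels (\ref{channels}) satisfies:
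\begin{subequations}\label{main}
\begin{align}
\frac{m^2}{\pi^2\al}\int_{\nu_0}^\infty\dd\nu\left[\frac{\si^L_{LT}}{Q}\right]_{Q^2=0}&=a_\mu^{P\text{-pole}},\\
\int_{\nu_0}^\infty\dd\nu\left[\frac{\si^T_{LT}}{Q}\right]_{Q^2=0}&=0.\label{mainT}
\end{align}
\end{subequations}
Their sum is \Eqref{SR}. Both relations hold at each $\la>0$, with the same photon mass in the pole contribution.

\section{Pseudoscalar-Meson Contribution}

This section proves Eqs.~(\ref{main}). We write $f\lesssim g$ if $f\leq\text{const}\times g$, and $f\asymp g$ if the converse holds too. The constants may depend on $F$ and on the masses, including $\la$, but not on $\omega$, the loop momenta or the cutoff $\La$ introduced below. Estimates are written in units of $m$, and $\omega$ is large.

\subsection{Integral representations}

Decompose the momentum and the denominator of each line $l$ as:
\begin{equation}
k_l=x_l\,\bar n+z_l\,n+k_{l\perp},\qquad D_l=M_l^2-k_l^2=M_l^2+\bk_l^2-x_lz_l.
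\end{equation}
The external muon has $(x,z)=(1,m^2)$ and the external photon has $(0,w)$. Let $a,b,c$ denote the photons $1,2,3$ in their order along the muon line. We route the muon's $z$-component as follows: $(1-\delta)m^2$ stays on the muon line between $a$ and $c$, and $\delta m^2$ passes through $W$. Call this flow $z_l^0$. For small $\delta>0$ and $|x_l|\leq1+\delta$, every loop line has $M_l^2-x_lz_l^0\geq\text{const}>0$, and every photon has $x_lz_l^0\leq s_0/2$.

Graphs with $E$ on an external leg have no pole at $w=0$. Both polarization vectors are orthogonal to $p$, so that:
\begin{equation}
\frac{\slashed p\pm\slashed q+m}{\pm w}\,\slashed\veps\,u=\ns\slashed\veps\,u,\label{leg}
\end{equation}
and likewise for the outgoing leg. The factor $1/w$ in \Eqref{Sdef} cancels against the external momentum at $H$.

Now fix the spectral masses and write each loop line, with its factors $h_s$, as $\int_0^\infty\dd\kappa_l\,\phi_l\,e^{-\kappa_lD_l}$. Here $\phi_l=1$ for the muon and the meson, and $0\leq\phi_l\lesssim\min(1,\kappa_ls)$ for a photon. The loop integrals give a polynomial in $w$ of degree at most six, multiplied by
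\begin{equation}
e^{-Z+wY},\qquad Z=\sum_l\kappa_l(M_l^2-\hat x_lz_l^0),\qquad Y=\sum_{\text{path }H\to E}\pm\,\kappa_l\hat x_l.
\end{equation}
The $\hat x_l$ are the currents in a network of resistances $\kappa_l$ through which a unit current flows \cite{BD}. Hence $|\hat x_l|\leq1$, and $Z\gtrsim\sum\kappa_l\geq|Y|$.

Without form factors, no subgraph has a superficial degree of divergence above one. Every loop contains photon 1 or photon 3, and using $\phi\lesssim(\kappa s)^{3/4}$ on these two lines lowers each degree to $-1/2$ or less. By the power-counting theorem \cite{Weinberg}, the $\kappa$ integrals converge absolutely. By \Eqref{FFa}, so do the spectral integrals. Thus $S$ is analytic in a strip $|\mathrm{Re}\,w|<w_0$. Rotating the common phase of the $\kappa_l$, in a direction fixed by the sign of $Y$, continues $S$ to all nonreal $w$ with the power bounds needed in \Eqref{Cauchy}.

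To reach large imaginary $w$, multiply each loop line by $(1+D_l/\La^2)^{-N}$, with $N$ large and fixed, and call the result $S_\La$. This convolves $\phi_l$ with a probability density of width $1/\La^2$. The change of $\phi_l$ is at most its bound above times $\text{const}\times(\kappa_l\La^2)^{-1/8}$. Such a factor leaves all degrees negative, so that:
\begin{equation}
|S(i\omega)-S_\La(i\omega)|\lesssim\omega^6\La^{-1/4}=\omega^{-1/2}\qquad\text{for}\quad\La=\omega^{26}.\label{regerr}
\end{equation}

The longitudinal Gaussian integrals can equally be done over real $x_l$ and along $z_l=z_l^0+iy_l$. This is the identity $\int\dd^2k_E\,e^{-\kappa k_E^2}/\pi=\int\dd x\,\dd y\,e^{i\kappa xy}/2\pi$, which extends to several loops and, through linear sources, to polynomial numerators (cf.~Ref.~\cite{CM}). The $y$ integrals produce distributions supported at $x_l=\hat x_l$. We may therefore insert a smooth cutoff that equals one in a neighborhood of $|x_l|\leq1$ and confines all fractions to $|x_l|\leq1+\delta$. Then $\mathrm{Re}\,D_l>0$, while the regulator damps both small $\kappa_l$ and large momenta, so the $\kappa$ and spectral integrals can be done first. Each graph of $S_\La(i\omega)$ is thus bounded by a constant times
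\begin{equation}
\int_{|x_l|\leq1+\delta}\!\dd^2x\int\dd^2y\,\dd^4\bk\;\frac{|\text{numerator}|\;|F(k_1^2,k_2^2)\,F(k_3^2,0)|}{\prod_l|D_l|\,|1+D_l/\La^2|^{N}},\label{contour}
\end{equation}
in which the external photon carries $y=\omega$.

\subsection{Low-energy limit}

We follow the usual argument \cite{Low}. To get $S(0)$, drop $q$ from all loop lines. Let $\Gamma(p)$ be the two-loop vertex function in this limit. It is linear in $\slashed f=[\slashed q,\slashed\veps]$, where $\veps$ is the polarization at $H$. By the definition of the magnetic moment, for $p^2=m^2$ it has the form:
\begin{equation}
\Gamma(p)=\frac{a_\mu^{P\text{-pole}}}{4m}\,\slashed f+(\slashed p-m)\,\Gamma_1+\Gamma_2\,(\slashed p-m).
\end{equation}
Insertions of $E$ inside the loops give a derivative, by the Ward identity, and those on the legs follow from \Eqref{leg}. With $\veps'$ the polarization at $E$:
\begin{equation}
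\cM\to-e^2\,\bar u\left[\slashed\veps'\ns\,\Gamma+\Gamma\,\ns\slashed\veps'-\veps'\cdot\frac{\partial\Gamma}{\partial p}\right]u.
\end{equation}
The derivative is tangent to the mass shell, since $\veps'\cdot p=0$. The $\Gamma_1$ terms cancel because $\bar u\slashed\veps'\ns(\slashed p-m)=\bar u\slashed\veps'$, and the $\Gamma_2$ terms cancel in the same way.

For $\veps=\veps_T$ one has $\ns\slashed f=\slashed f\ns=0$. For $\veps=\zeta$ one has $\slashed f=w[\ns,\nbs]$, and the bracket becomes $a_\mu^{P\text{-pole}}\,w\,\ns\slashed\veps_T/2m$. As $\bar u\ns\slashed\veps_Tu=-i$, we find:
\begin{equation}
S^L(0)=\frac{e^2}{m}\,a_\mu^{P\text{-pole}},\qquad S^T(0)=0.\label{LET}
\end{equation}

\subsection{High-energy limit}

For each loop line in \Eqref{contour} define:
\begin{equation}
A_l=1+\bk_l^2,\qquad d_l=A_l+|x_ly_l|\asymp|D_l|,\qquad r_l=\sqrt{A_l+|y_l|},\qquad\be_l=r_l^2/d_l.
\end{equation}
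We call $r_l$ the scale of the line. Scales obey the triangle inequality at each vertex, up to constants, if the external photon is given the scale $\sqrt\omega$ and the external muons the scale one. The factor $\be_l$ can be large only near the endpoint $x_l=0$:
\begin{gather}
1\leq\be_l\leq r_l^2/A_l,\qquad|x_l|\,\be_l\lesssim1,\label{beta}\\
\frac{|z_l|}{d_l}\lesssim\be_l,\qquad\frac{\sqrt{A_l}}{d_l}\leq\frac{\be_l^{1/2}}{r_l},\qquad\frac{|x_l|}{d_l}\lesssim\frac1{r_l^2}.\label{comp}
\end{gather}
We expand the numerator in components. A muon or photon line then brings a factor $\be_l^{\theta_l}$, with $\theta_l=1$ for $z_l$, $\theta_l=1/2$ for $\bk_l$ or $m$, and $\theta_l=0$ for $x_l$.

Divide the integration region into cells, in which every $|x_l|$, $A_l$ and $1+|y_l|$ lies between consecutive powers of two. The volume of a cell is at most $v_xv_yv_k$, with
\begin{equation}
v_x\lesssim|x_ix_j|,\qquad v_y\lesssim r_i^2r_j^2,\qquad v_k\lesssim A_iA_j.
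\end{equation}
Here $i,j$ are any two lines with independent loop momenta, and the pair may be chosen differently in the three factors. We shall show that the contribution $\cB$ of any cell, even without the regulator, obeys:
\begin{equation}
\cB\lesssim\omega^{-1/2}.\label{cell}
\end{equation}

\paragraph{Notation.} Reading the muon line backwards if necessary, we may assume the order $(E,a,b,c)$ or $(a,E,b,c)$. Call the three muon propagators $\mu_1,\mu_2,\mu_3$. Set
\begin{equation}
r_-=\min(r_1,r_2),\quad r_+=\max(r_1,r_2),\quad\tau=\min(r_3,r_P),\quad G=\max(r_3,r_P).
\end{equation}
Let $\rho$ be the smallest scale on the loop made of photons 1, 2 and the muon lines between them, and let $\rho_0=\min(\rho,\tau)$. If $E$ comes first, $\mu_1$ reduces to $\ns$ by \Eqref{leg}. In that case we assign it $\be_{\mu_1}=1$ and $r_{\mu_1}=G$. We then have:
\begin{equation}
G\gtrsim\sqrt\omega,\qquad r_+\gtrsim\tau,\qquad\rho\leq r_-,\qquad r_{\mu_i}\gtrsim\rho_0,\qquad v_y\lesssim\tau^2\rho^2.\label{facts}
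\end{equation}
The first two are the triangle inequalities at $H$ and $W$. The fourth holds because a muon line outside the loop of photons 1 and 2 carries $p\pm k_3$, $p\pm k_P$ or $p\pm q$.

\paragraph{The numerator.} Conjugate each muon propagator with the spinor boost $B(r)=r^{1/2}\ns\nbs+r^{-1/2}\nbs\ns$, at its own scale. One has:
\begin{equation}
B(r')^{-1}\ns\,B(r)=\frac{\ns}{\sqrt{rr'}},\qquad B(r')^{-1}\nbs\,B(r)=\sqrt{rr'}\,\nbs,
\end{equation}
while $\ga_\perp$ commutes with $B$. By \Eqref{comp} the conjugated propagator is $\lesssim\be^\theta/r$. Give a factor $r^{-1/2}$ to each of its ends. If $t_v\leq t_v'$ are the scales of the two muon lines at a vertex $v$, that vertex acquires the weight:
\begin{equation}
\nbs:\ 1,\qquad\quad\ga_\perp:\ \frac1{t_v},\qquad\quad\ns:\ \frac1{t_vt_v'}.\label{weights}
\end{equation}
For the vertex of photon $i$ one has $t_i'\gtrsim r_i$.

At $W$, the Levi-Civita tensor is contracted with $k_1$, $k_2$ and two Dirac matrices. It takes each of the four directions once. Equations (\ref{comp}) and (\ref{weights}) bound the two photon propagators, together with their vertices, by $\be_1^{\theta_1}\be_2^{\theta_2}$ times the last row below, for some $i,j\in\{1,2\}$:
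\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
momenta&$x,\ z$&$z,\ \bk$&$\bk,\ \bk$&$x,\ \bk$\\
matrices&$\ga_\perp,\ \ga_\perp$&$\ns,\ \ga_\perp$&$\ns,\ \nbs$&$\nbs,\ \ga_\perp$\\
\hline
bound&$1/(r_i^2\,t_1t_2)$&$1/(r_ir_j\,t_1t_2)$&$1/(r_1r_2r_i\,t_i)$&$1/(r_1r_2r_i\,t_j)$\\
\hline
\end{tabular}
\end{center}
Each entry is at most $\Phi_W/r_-^2$, with $\Phi_W=1/(t_1t_2)$ or $1/(r_+t_i)$. In all cases $\theta_1+\theta_2\leq3/2$.

At $H$, the external field strength is $n\wedge\bar n$ for $S^L$ and $n\wedge\veps_T$ for $S^T$. Photon 3 therefore couples to the muon through $\bk_3\ga_\perp$ in $S^L$, and through $x_3\ga_\perp$ or $\bk_3\ns$ in $S^T$. Together with the vertex $E$, this gives the weight:
\begin{equation}
\Phi_H=\frac{\sqrt{A_3}}{t_3t_E}\quad(S^L),\qquad\quad\Phi_H=\frac1{t_3}\Big(|x_3|+\frac{\sqrt{A_3}}{r_3}\Big)\quad(S^T).
\end{equation}
This coupling never contains $\nbs$. Since $\ns\ns=\ns\ga_\perp\ns=0$, the two muon lines next to photon 3 cannot both have $\theta=1$.

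Collecting these factors and using \Eqref{FFb}, each term of $\cB$ is bounded by:
\begin{equation}
\frac{\tau^2\rho^2}{r_-^2}\,\frac{\Phi_W\Phi_H}{d_3^2\,d_P}\;\cE,\qquad
\cE=\frac{v_k\,\be_{\mu_1}}{\max(d_1,d_2)}\times v_x\,\be_1^{\theta_1}\be_2^{\theta_2}\be_{\mu_2}^{\theta_{\mu_2}}\be_{\mu_3}^{\theta_{\mu_3}}.\label{B}
\end{equation}

\paragraph{The endpoints.} The external photons carry no $x$. Up to signs, the loop lines therefore have only five different fractions:
\begin{equation}
x_a,\qquad x_c,\qquad x_b=-x_a-x_c,\qquad x_{\mu_2}=1-x_a,\qquad x_{\mu_3}=1+x_c.
\end{equation}
Call a fraction small if its modulus is below $1/4$. A line whose fraction is not small has $\be\asymp1$. Any two small fractions are independent coordinates, so by \Eqref{beta} $v_x$ cancels one factor $\be$ for each of them. Three fractions can be small only if they are $(x_a,x_b,x_c)$ or $(x_{\mu_2},x_b,x_{\mu_3})$, and four cannot.

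The outer muon lines obey:
\begin{equation}
A_a\,\be_{\mu_1}\lesssim r_a^2,\qquad A_c\,\be_{\mu_3}\lesssim r_c^2.\label{ends}
\end{equation}
Indeed, $\mu_3$ has the same $A$ and $r$ as photon $c$. The same is true of $\mu_1$ and photon $a$, unless $E$ comes first, in which case $\be_{\mu_1}=1$. It follows that:
\begin{equation}
\frac{v_k\,\be_{\mu_1}}{\max(d_1,d_2)}\lesssim
\begin{cases}r_3^2&\text{if $a=3$ and $x_{\mu_2}$ is small,}\\ A_3&\text{otherwise.}\end{cases}\label{vk}
\end{equation}
To see this when $x_{\mu_2}$ is not small, use $\be_{\mu_1}\asymp1$ and $v_k\lesssim A_1A_3$. When it is small, $d_a\asymp r_a^2$. Use then \Eqref{ends}, with $v_k\lesssim A_aA_3$ for $a\neq3$ and $v_k\lesssim A_aA_1$ for $a=3$.

\paragraph{First case: $x_3$ is not small.} Here $\cE\lesssim r_3^2$. With at most two small fractions, this follows from \Eqref{vk}. Otherwise $(x_{\mu_2},x_b,x_{\mu_3})$ are small, and photon 3 is $a$ or $c$. Then $v_x$ cancels $\be_b\be_{\mu_2}$, while \Eqref{ends} gives $v_k\be_{\mu_1}\be_{\mu_3}\lesssim r_a^2r_c^2\lesssim r_3^2\max(d_1,d_2)$.

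In this case $d_3\asymp r_3^2$ and $d_P\asymp r_P^2$. With $\Phi_W\leq1$, $\Phi_H\lesssim r_3$ and $\rho\leq r_-$, \Eqref{B} gives:
\begin{equation}
\cB\lesssim\frac{\tau^2}{r_3\,r_P^2}\leq\frac1G\lesssim\omega^{-1/2}.
\end{equation}

\paragraph{Second case: $x_3$ is small.} The lower line of \Eqref{vk} now always applies. Let $\be_G$ belong to whichever of the lines $3$ and $P$ has scale $G$, so that $A_3/(d_3d_P)\leq\be_G/G^2$. We claim that:
\begin{equation}
\be_G\,\cE\lesssim A_3\min(r_-,G).\label{Ebound}
\end{equation}
With at most two small fractions, $v_x$ cancels all factors $\be$ not covered by \Eqref{vk}, and the claim follows. With three, $v_x$ cancels the two largest $\be$. If the three exponents add up to at most $5/2$, what is left is at most the square root of the smallest $\be$. There are two possibilities:
\begin{itemize}
\item[(i)] $(x_a,x_b,x_c)$ are small. The exponents add up to $1+\theta_1+\theta_2\leq5/2$. The remainder is $\min(\be_G,\be_1,\be_2)^{1/2}\leq\min(G,r_-)$.
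\item[(ii)] $(x_{\mu_2},x_b,x_{\mu_3})$ are small, and $b=3$. The exponents add up to $1+\theta_{\mu_2}+\theta_{\mu_3}\leq5/2$, and the remainder is $\lesssim\min(G,r_c)$. Here $\max(d_1,d_2)\asymp r_+^2$, so \Eqref{vk} improves to $A_3r_a^2/r_+^2$. Since $r_ar_c=r_-r_+$, the product obeys \Eqref{Ebound}.
\end{itemize}

Next, $\Phi_H/d_3$ is bounded by $1/(t_3t_E)$ or $1/(t_3r_3)$. Two of the four muon vertices are middle ones, with $t_v\gtrsim\rho_0$. Let $R$ be the larger of their two $t_v$. The four possible forms of $\Phi_W\Phi_H/d_3$ obey:
\begin{equation}
\frac1{t_1t_2t_3t_E}\lesssim\frac1{\rho_0R},\qquad\quad
\frac1{t_1t_2t_3\,r_3},\ \ \frac1{r_+\,t_it_3t_E},\ \ \frac1{r_+r_3\,t_it_3}\ \lesssim\ \frac1{\rho_0\tau},
\end{equation}
because any three vertices include a middle one. Hence:
\begin{equation}
\cB\lesssim\frac{\tau^2}{G^2}\,\frac{\rho^2}{r_-^2}\,\frac{\min(r_-,G)}{\rho_0\min(\tau,R)}.
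\end{equation}

If $\rho\geq\tau$, the last denominator is $\gtrsim\tau^2$, and $\cB\lesssim1/G$. If $\rho<\tau$, then:
\begin{equation}
\cB\lesssim\frac{\tau^2}{G^2}\,\frac{\rho}{r_-\min(\tau,R)}\lesssim\frac{\tau^2}{G^2}\,\frac1{\max[r_-,\min(\tau,R)]}.
\end{equation}
Put $\tau_0=\min(\tau,\sqrt\omega)$, and note that $\tau^2/(G^2\tau_0)\lesssim\omega^{-1/2}$. It remains to show that $R\gtrsim\tau_0$ whenever $r_-$ is below a small fixed multiple of $\tau_0$.

In that situation one of the four photons on the muon line is soft, and the other three have scales $\gtrsim\tau_0$, by \Eqref{facts}. The line $\mu_2$ divides the photons into two pairs. The momenta cannot cancel in the pair containing the soft one, so $r_{\mu_2}\gtrsim\tau_0$. At least one end of the muon line has a hard photon, so $r_{\mu_1}\gtrsim\tau_0$ or $r_{\mu_3}\gtrsim\tau_0$. Thus $R\gtrsim\tau_0$, and \Eqref{cell} is proved.

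\paragraph{The sum over cells.} Let $\Xi=\omega+\max_ld_l$. At each of the vertices $a$ and $c$, one of the two loop lines has $|x|\geq1/2$. Therefore all $A_l$ and $|y_l|$ are $\lesssim\Xi$.

Consider the region where $\Xi$ lies between consecutive powers of two. The integrand and the volume in $(y,\bk)$ are bounded there by a fixed power of $\Xi$. For a large enough fixed $N'$, the part with some $|x_l|<\Xi^{-N'}$ thus contributes $\lesssim1/\Xi$. The rest is covered by a number of cells that grows like a power of $\ln\Xi$. For $\Xi>\La^2$ the regulator supplies a factor $\lesssim(\La^2/\Xi)^N$. Summing over $\Xi\geq\omega$ and using Eqs.~(\ref{cell}) and (\ref{regerr}), we obtain, for some fixed $N_0$:
\begin{equation}
|S^{L}(i\omega)|+|S^{T}(i\omega)|\lesssim\frac{\ln^{N_0}\omega}{\sqrt\omega}.\label{HE}
\end{equation}

Inserting Eqs.~(\ref{LET}) and (\ref{HE}) into \Eqref{Cauchy} proves Eqs.~(\ref{main}) for $\la>0$. In the Euclidean integral for $a_\mu^{P\text{-pole}}$, the photon mass enters only through the factor $\prod_iQ_i^2/(Q_i^2+\la^2)\leq1$. The limit $\la\to0$ therefore gives the usual pole contribution, by dominated convergence.

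\section{The Two-Body Channels}\label{twobody}

It remains to see how \Eqref{HPvalue} fits with this result. We adopt the approximation of Ref.~\cite{HP19}, in which the loop of photons 1 and 2 is replaced by a constant pseudoscalar coupling $\mathrm{Re}\,F_{P\mu\mu}$. Only two-body cuts are then left, and they can be found in closed form at $\la=0$ (for the electromagnetic channel, see also Ref.~\cite{Bil}).

By linearity it suffices to take $F(k^2,0)=F(0,0)\,M_V^2/(M_V^2-k^2)$. Line 3 is then a photon propagator minus that of a vector meson $V$. Let the incoming muon emit the momentum $k$, with $T=-k^2$, $x=2k\cdot n$ and $p'=p-k$. If the produced boson has squared mass $s_f$, then:
\begin{equation}
w=\frac{T+s_f}{x},\qquad\bk^2=K\equiv(1-x)T-m^2x^2,\qquad\frac{\dd w\,\dd T}{w^2}=\frac{\dd x\,\dd T}{T+s_f}.
\end{equation}
The physical range is $0<x<\xi$, where $\xi(T)$ is the positive root of $K=0$.

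Line 3 couples to the muon through $\ga_5O$, where $O$ is the antisymmetrized product of $\slashed q$, $\slashed\veps$ and $\slashed k$. Apart from common couplings and the $t$-channel propagator, the $\mu P$ and $\mu X$ cuts are:
\begin{subequations}
\begin{align}
N_+(\veps',\veps)&=\bar u\Big[\slashed\veps'\ns\ga_5-\ga_5\frac{\slashed p'-\slashed q+m}{w(1-x)}\slashed\veps'\Big](\slashed p'+m)\,\ga_5O\,u,\\
N_-(\veps',\veps)&=-\bar u\Big[\slashed\veps'\ns\ga_5O-\ga_5O\frac{\slashed p'-\slashed q+m}{w(1-x)}\slashed\veps'\Big](\slashed p'+m)\,\ga_5\,u.
\end{align}
\end{subequations}
The cross section involves $(2i/w)[N_\pm(\veps_T,\zeta)-N_\pm(\zeta,\veps_T)]$. Averaged over the direction of $\bk$, this equals:
\begin{equation}
\cN_\pm(s_f)=\frac{s_fT\,x(2-x)-2m^2x^2K\pm(T+s_f)K}{(1-x)(T+s_f)}.
\end{equation}
With $\Delta_X=[(T+M^2)(T+M_X^2)]^{-1}$ and $\int\equiv\int_0^\infty\dd T\int_0^\xi\dd x$, the three channels give:
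\begin{subequations}
\begin{gather}
a_\mu^{\mu P}=-C\int\cN_+(M^2)\,(\Delta_\ga-\Delta_V),\qquad C=-\frac{\al m}{2\pi}\,F(0,0)\,\mathrm{Re}\,F_{P\mu\mu},\label{amuP}\\
a_\mu^{\mu\ga}=-C\int\cN_-(0)\,\Delta_\ga,\qquad a_\mu^{\mu V}=C\int\cN_-(M_V^2)\,\Delta_V.
\end{gather}
\end{subequations}
Equation (\ref{amuP}) agrees with the differential cross section printed in Ref.~\cite{HP19}, whose polynomial in braces equals $8m^2\nu^4(1-x)\,\cN_+(M^2)$. The $\mu\ga$ integral diverges logarithmically in this approximation, and it is the $\mu V$ channel that cancels the divergence.

The channels can be added with the identity:
\begin{equation}
\big[\cN_+(M^2)+\cN_-(M_X^2)\big]\Delta_X=\frac1{1-x}\left[x(2-x)\frac{\dd(T^2\Delta_X)}{\dd T}+2m^2x^2K\frac{\dd\Delta_X}{\dd T}\right].
\end{equation}
Take the difference of $X=\ga$ and $X=V$, and integrate over $T>m^2x^2/(1-x)$. After the $x$ integration, the two terms weight $\Delta_\ga-\Delta_V$ with $-T\xi^2$ and $-\frac23T\xi(1-\xi)$, respectively. Hence:
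\begin{equation}
a_\mu^{\mu P}+a_\mu^{\mu\ga}+a_\mu^{\mu V}=C\int_0^\infty\frac{\dd T}{T+M^2}\,\frac{F(-T,0)}{F(0,0)}\,\frac{\xi(2+\xi)}{3}.\label{BZ}
\end{equation}
This is the Euclidean form of the known one-loop vertex graph of Barr--Zee type \cite{Marciano}.

The sign of $C$ can be fixed independently of phase conventions. For the pion, $F(0,0)=1/(4\pi^2f_\pi)$, and the coupling of Ref.~\cite{HP19} at the scale $T$ is $(3\al^2m/4\pi^2f_\pi)\ln(T/M_V^2)$ to logarithmic accuracy. Inserting it under the integral in \Eqref{BZ} gives:
\begin{equation}
+\Big(\frac\al\pi\Big)^3\frac{3m^2}{16\pi^2f_\pi^2}\,\ln^2\frac{M_V}{m},
\end{equation}
which is the established leading logarithm, in size and sign \cite{KNPR}. The on-shell couplings listed in Ref.~\cite{HP19} are all negative, so $C>0$ for all three mesons.

For $M\geq m$ one has $T+M^2-2m^2x^2>0$ throughout the physical range, and therefore $\cN_+(M^2)>0$. With a positive spacelike form factor, \Eqref{amuP} is then negative, so the sign of \Eqref{HPvalue} has to be reversed. In units of $C\ln(M_V^2/M^2)$, the leading logarithms are $-1$ from $\mu P$ and $+2$ from $\mu\ga$ and $\mu V$ together. The longitudinal part of $\cN_+$ is $xM^2K/[(1-x)(T+M^2)]$, which produces no such logarithm. The leading term of the single-meson channel thus belongs to $\si_{LT}^T$, the part that integrates to zero in \Eqref{mainT}.

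Table \ref{Tab} compares the partial and the complete results. The last row follows from Eqs.~(\ref{main}) and the published pole integrals for form factors in the class (\ref{FF}).

\begin{table}[h]
\caption{Pseudoscalar-meson contributions to the sum rule, in units of $10^{-10}$. The second row keeps the magnitudes of Ref.~\cite{HP19}. The third uses the dispersive form factor for $\pi^0$ \cite{Hof}, and VMD for $\eta$ and $\eta'$ \cite{KN}.\label{Tab}}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
&$\pi^0$&$\eta$&$\eta'$&sum\\
\hline
$\mu P$ estimate of Ref.~\cite{HP19}&$16.6$&$8.5$&$1.0$&$26.1$\\
the same, with the sign of \Eqref{amuP}&$-16.6$&$-8.5$&$-1.0$&$-26.1$\\
all channels, Eqs.~(\ref{main})&$6.26^{\,+0.30}_{\,-0.25}$&$1.3\pm0.1$&$1.2\pm0.1$&$8.8$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}

For pseudoscalar-meson exchange, the photoabsorption channels in Schwinger's sum rule add up exactly to the pole contribution, with no constant at infinity. The total is the one of Knecht and Nyffeler, with the transition form factor at both vertices, and not that of Melnikov and Vainshtein. The sum rule moreover splits in two: the part in which the hadrons absorb the longitudinal photon gives all of $a_\mu$, and the other part vanishes. The single-meson channel alone is a poor guide to the total, since in the approximation used so far it has the opposite sign. A data-driven evaluation will also need vector-meson production. The proof makes no use of the values of $m$ and $M$, so it applies to any charged lepton.

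The result is an identity, and does not reduce the error of the pole contribution, which is set by the form factors. We have taken the limit $\la\to0$ after the energy integral and have not studied the reverse order. The LMD+V model \cite{KN} is not covered, since it tends to a constant when one virtuality grows while the other is fixed and nonzero. Extending the bound (\ref{HE}) to axial-vector and tensor mesons and to meson loops is the next step towards the sum rule for the full HLbL contribution.

\end{document}
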